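\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
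\newcommand{\Cob}{3\mathrm{Cob}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FPdim}{\operatorname{FPdim}}

\title{Homological TQFTs from Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $(2+1)$-dimensional TQFTs from the twisted homology of configuration spaces of surfaces, in every rank and at roots of unity of every order. The input is a finite Nichols algebra in a non-degenerate braided pivotal category. The state spaces consist of small cycles, and a $1$-handle inserts a cycle along its belt circle. We prove that these operators define a TQFT if and only if the top degree of the Nichols algebra satisfies one explicit condition. The TQFT is then isomorphic, with no projective ambiguity, to the Kerler--Lyubashenko TQFT of the category of Yetter--Drinfeld modules. The condition can be met for every finite-dimensional Nichols algebra of diagonal type at roots of unity. This extends a theorem of Andreev, which is projective and treats $\mathfrak{sl}_2$ at odd roots of unity.
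\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum invariants are defined by algebraic recipes, and there is a long tradition of looking for them in the twisted homology of configuration spaces. For braid groups it starts with Lawrence \cite{Law} and with Schechtman and Varchenko \cite{SV}. In genus zero the picture is now available for every Lie type \cite{BFS,BM}. It rests on the fact that a Nichols algebra is the image of ordinary homology in Borel--Moore homology \cite{SV,KS}.

In positive genus, homological models of the non-semisimple theories have been found for $\mathfrak{sl}_2$. Blanchet, Palmer and Shaukat \cite{BPS} let mapping class groups act on homology with Heisenberg coefficients. De Renzi and Martel \cite{DM} took the Schr\"odinger local system at a root of unity of odd order $p$, and identified a subspace of \emph{small cycles} with Lyubashenko's projective representation. Andreev \cite{And} passed from mapping classes to cobordisms. His main theorem produces a TQFT from any ``Morse compatible'' collection of $p$-Heisenberg local systems, where $p$ is odd, or $p=2$ and maps are taken up to sign. He gives two examples. Trivial coefficients yield the Frohman--Nicas--Donaldson theory. Schr\"odinger coefficients yield a projective TQFT, which is projectively isomorphic to the Kerler--Lyubashenko TQFT of small quantum $\mathfrak{sl}_2$. He leaves open the case of even $p$ and the removal of the projective ambiguity \cite[Section~7, (1) and (2)]{And}.

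We settle both questions, and we also remove the restriction to rank one. Our input is a \emph{Nichols datum} $(\cC,V)$, which consists of
\begin{itemize}
\item a non-degenerate braided finite tensor category $\cC$ over $\C$ with a pivotal structure, whose left and right twists $\theta$ and $\theta'$ may differ;
\item an object $V$ with $\theta_V=\id$, whose Nichols algebra $B=B_0\oplus\dots\oplus B_N$ is finite.
\end{itemize}
The top degree $\delta=B_N$ is an invertible object. The basic example of $\cC$ is the category of vector spaces graded by a finite abelian group with a non-degenerate quadratic form.

A Nichols datum determines a local system $\cL$ on the configuration spaces of each connected surface $\Sigma$ with one boundary component. The condition $\theta_V=\id$ is what allows the points to be unframed. As in \cite{DM,And}, the state space is the space of small cycles
\[
\bF(\Sigma)=\bigoplus_{n\ge0}\operatorname{Im}\Bigl[H_n(\Conf_n(\Sigma),\Conf_n^-(\Sigma);\cL)\to H_n^{BM}(\Conf_n(\Sigma),\Conf_n^-(\Sigma);\cL)\Bigr].
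\]
A mapping class acts by push-forward, together with an intertwiner of the coefficients. A $1$-handle inserts a cycle of $N$ points along its belt circle, and a $2$-handle intersects with $N$ parallel copies of its attaching circle. These operators are defined in Section~\ref{s:operators}.

\medskip
\noindent\textit{Main results.}
Let $\Cob$ be the category of connected cobordisms, and $\Cob^{\Z}$ its extension by signature defects. Let $\cD$ be the category of Yetter--Drinfeld modules over $B$ in $\cC$. Everything depends on the condition
\begin{equation}\tag{R}\label{R}
\theta'_{Y\otimes\delta}=\theta_Y\otimes\id_\delta\qquad\text{for all }Y\in\cC,
\end{equation}
which says precisely that $\cD$ is ribbon (Lemma~\ref{l:ribbon}).

\begin{maintheorem}\label{A}
Let $(\cC,V)$ be a Nichols datum satisfying \eqref{R}. Then every mapping class admits an intertwiner, and the homological operators extend to a monoidal functor
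\[
\bF:\Cob^{\Z}\to\cC .
\]
It is monoidally isomorphic to the Kerler--Lyubashenko TQFT $J:\Cob^{\Z}\to\cD$ followed by the forgetful functor. In particular, it lifts to a braided monoidal functor with values in $\cD$.
\end{maintheorem}

The hypothesis cannot be weakened.

\begin{maintheorem}\label{B}
If a Nichols datum does not satisfy \eqref{R}, then the homological operators do not define a functor on $\Cob$, even up to scalars.
\end{maintheorem}

Our third result shows that, in diagonal type, \eqref{R} places no restriction on the Nichols algebra.

\begin{maintheorem}\label{C}
Let $(q_{ij})$ be a matrix of roots of unity whose Nichols algebra is finite-dimensional. Then there is a Nichols datum satisfying \eqref{R} in which $\cC$ is pointed and $V=\bigoplus_i V_i$, where the $V_i$ are invertible with self-braidings $q_{ii}$ and double braidings $q_{ij}q_{ji}$. Thus the small cycles of coloured configuration spaces form a TQFT. In particular:
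\begin{enumerate}
\item For every $p\ge2$, odd or even, there is a homological TQFT on uncoloured configuration spaces in which the exchange of two points has monodromy $-e^{2\pi i/p}$.
\item Let $\mathfrak g$ be a simple Lie algebra, and let $q\ne1$ be a root of unity of odd order prime to the determinant of the symmetrized Cartan matrix. Then the Kerler--Lyubashenko TQFT of $\mathfrak u_q\mathfrak g$ is isomorphic to a homological TQFT. For $\mathfrak{sl}_2$ the coefficients are the Schr\"odinger local systems of \cite{And}.
\end{enumerate}
\end{maintheorem}

The proof avoids the computation of Dehn twists. A $B$-comodule drawn along an arc defines a Borel--Moore cycle: one places any number of points on the arc and applies the coaction at each of them. This is a braided version of Chen's iterated integrals \cite{Chen}; compare Moriyama \cite{Mor}. We show that it identifies the small cycles with a space of string nets, in the sense of \cite{MSWY}. The skein algebra of $\cD$ acts on these string nets. It is a matrix algebra, so this action determines the state spaces and, up to scalars, the mapping class group representations. The last principle is due to Alekseev and Schomerus \cite{AS}, and appears in the non-semisimple setting in \cite{Fai,BW}. Note that we deduce functoriality from that of $J$, whereas \cite{And} checks Juh\'asz's relations.

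Section~\ref{s:prelim} contains the background. In Section~\ref{s:homology} we construct the local systems and compute their small cycles. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{s:tqft}, and Theorem~\ref{C} in Section~\ref{s:examples}.

\section{Preliminaries}\label{s:prelim}

This section fixes conventions and collects the facts we need about skein algebras, the Kerler--Lyubashenko functor and Nichols algebras.

\subsection{Notation}
Tensor categories are finite and $\C$-linear \cite{EGNO}, and are treated as strict. We sometimes write morphisms as if objects had elements.

Diagrams are read upwards, and the braiding $c_{X,Y}$ is drawn with $X$ over $Y$. In a braided pivotal category, $\theta_X$ and $\theta'_X$ are the left and right partial traces of $c_{X,X}$. They are the positive kinks of rotation numbers $+1$ and $-1$. Their inverses are the negative kinks of rotation numbers $-1$ and $+1$. The quotient $u=\theta^{-1}\theta'$ is a monoidal automorphism of the identity functor, and the category is ribbon exactly when $u=\id$. We do not assume this, so the first Reidemeister move is not available.

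The coend $\bL=\int^X X^*\otimes X$ of a braided category $\cB$ is a Hopf algebra, and $\FPdim\bL=\FPdim\cB$. Its counit $\varepsilon$ is induced by $\ev_X$. Its Hopf pairing $\omega$ is induced by $(\ev_X\otimes\ev_Y)(\id\otimes c_{Y^*,X}c_{X,Y^*}\otimes\id)$. The category is \emph{non-degenerate} if $\omega$ is; see \cite{Shi}.

We use the following case of \cite[Theorem~7.10.1]{EGNO}.
\begin{enumerate}
\item[(M)] If $E\ne0$ is an object of a tensor category, then $Y\mapsto E\otimes Y$ is an equivalence from this category to the category of left $E\otimes E^*$-modules in it.
\end{enumerate}
In particular, a module with the same Frobenius--Perron dimension as $E$ is $E\otimes Y$ with $Y$ invertible, and its endomorphisms are scalars.

\subsection{Cobordism categories}\label{s:cob}
Let $\Sigma_0$ be a rectangle with bottom edge $\partial_-$. Let $\Sigma_1$ be obtained from it by attaching two interlaced bands to the top edge, and put $\Sigma_g=\Sigma_1^{\natural g}$. The part of the boundary outside $\partial_-$ is called $\partial_+$. Through each band runs a \emph{standard arc}, with both ends on $\partial_-$, oriented from right to left. In $\Sigma_1$ these arcs are $\alpha$ and $\beta$, and their ends occur in the order $\alpha,\beta,\alpha,\beta$.

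The morphisms $\Sigma_g\to\Sigma_{g'}$ of $\Cob$ are the connected cobordisms with vertical boundary $S^1\times I$. A morphism of $\Cob^{\Z}$ carries in addition an integer, the signature defect; see \cite[Sections~2.2 and~8.3]{And}. Let $z$ be the identity of $\Sigma_0$ with defect $1$. We do not distinguish a mapping class from its mapping cylinder.

Let $\Lambda:\Sigma_0\to\Sigma_1$ be the $1$-handle whose belt circle $\nu$ is parallel to $\alpha$. Let $\lambda:\Sigma_1\to\Sigma_0$ be the $2$-handle attached along a circle parallel to $\beta$, and let $\tau$ be the Dehn twist about $\nu$. Then
\begin{equation}\label{e:lifts}
\lambda\circ\Lambda=\id,\qquad \tau\circ\Lambda=\Lambda .
\end{equation}
Fix a lift of $\Lambda$ to $\Cob^\Z$. Take the unique lifts of $\lambda$ and $\tau$ for which \eqref{e:lifts} holds in $\Cob^\Z$. Write $\Lambda_g,\lambda_g,\tau_g$ for the products of $\id_{\Sigma_{g-1}}$ with these three morphisms.

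Every cobordism is a composite of mapping cylinders and handles $\Lambda_g,\lambda_g$ \cite{Juh}, and mapping class groups are generated by non-separating Dehn twists. Hence $\Cob^\Z$ is generated by
\begin{equation}\label{e:gens}
z^{\pm1}\natural\,\id_{\Sigma_g},\qquad\Lambda_g,\qquad\lambda_g,\qquad f\tau_g^{\pm1}f^{-1},
\end{equation}
where $f$ runs over the mapping classes of $\Sigma_g$. The last morphism does not depend on the lift of $f$.

\subsection{Skein objects}
Let $\cB$ be pivotal. A \emph{$\cB$-diagram} $T$ on $\Sigma$ is an embedded oriented graph whose free ends lie on $\partial_-$, with edges labelled by objects and vertices labelled by morphisms. Its ends, read from left to right, form an object $\partial T$. The \emph{skein object} $\cN_\cB(\Sigma)$ is universal for families of morphisms $[T]:\partial T\to\cN_\cB(\Sigma)$ with three properties. They are invariant under isotopy, they satisfy the linear relations of $\cB$ inside discs, and $[T\circ h]=[T]\circ h$ when a vertex $h$ is pushed out through $\partial_-$.

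Labelling the standard arcs gives the usual excision isomorphism \cite{GJS,MSWY}
\begin{equation}\label{e:coend}
\int^{X_i,Y_i}\bigotimes_{i=1}^g X_i^*\otimes Y_i^*\otimes X_i\otimes Y_i\;\cong\;\cN_\cB(\Sigma_g).
\end{equation}
Its inverse fuses the strands in each band and pushes everything else through $\partial_-$. Exact functors preserve this coend. Mapping classes act on $\cN_\cB(\Sigma)$, and juxtaposition identifies $\cN_\cB(\Sigma)\otimes\cN_\cB(\Sigma')$ with $\cN_\cB(\Sigma\natural\Sigma')$.

Suppose that $\cB$ is also braided. Then the skein object is an algebra, which we denote by $\cO_\cB(\Sigma)$. The product $T\cdot T'$ lays $T$ over $T'$, with the ends of $T$ on the left. If $W$ and $W'$ are modules for $\Sigma$ and $\Sigma'$, then $W\otimes W'$ is a module for $\Sigma\natural\Sigma'$: the ends of a diagram on $\Sigma'$ pass over $W$.

Labelling $\alpha$ or $\beta$ defines algebra maps $a,b:\bL\to\cO_\cB(\Sigma_1)$. The \emph{standard module} is
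\[
S_\cB=\cO_\cB(\Sigma_1)\otimes_{a(\bL)}\one ,
\]
where $\bL$ acts on $\one$ by $\varepsilon$. We write $1$ for its generator. Part (3) of the next lemma is known (compare \cite{BJSS,Fai}). We include the proof because we need it without a ribbon structure.

\begin{lemma}\label{l:standard}
Let $\cB$ be braided and pivotal, and put $S=S_\cB$.
\begin{enumerate}
\item The map $y\mapsto b(y)\cdot1$ identifies $\bL$ with $S$, and then
\[
b(x)\cdot y=xy,\qquad a(x)\cdot y=\omega(x,y_{(1)})\,y_{(2)} .
\]
\item Immerse $\Sigma_1$ in a planar annulus so that the $\alpha$-band passes once under the $\beta$-band and only $\beta$ winds around the hole. Then $T\cdot1$ is the class of the image of $T$ in the skein object $\bL$ of the annulus.
\item If $\cB$ is non-degenerate, the action gives an isomorphism $\cO_\cB(\Sigma_g)\cong S^{\otimes g}\otimes(S^{\otimes g})^*$.
\end{enumerate}
\end{lemma}

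\begin{proof}
The map $y\otimes x\mapsto b(y)a(x)$ differs from \eqref{e:coend} by a braid in which the $\beta$-strands pass over the $\alpha$-strands. So it is an isomorphism, and $S\cong\bL$. Moreover, the standard diagram with labels $X,Y$ acts on $1$ as the $\beta$-arc $Y$ with a cap $\ev_X$ passing under its left end. This proves (2). In the product of the $\alpha$-arc $X$ with the $\beta$-arc $Y$, the strand $X$ first passes over that same end. The cap therefore links it once, which is the formula for $a(x)$. The formula for $b(x)$ is clear.

For (3), use $\omega$ to regard $y\otimes x$ as an internal endomorphism $h=y\,\omega(x,-)$ of $\bL$. By (1), $b(y)a(x)$ acts as the convolution $h*\id$. Convolution with the antipode inverts the map $h\mapsto h*\id$, which settles the case $g=1$. In general, the action map is the tensor product of $g$ such isomorphisms, followed by a braid.
\end{proof}

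\subsection{The Kerler--Lyubashenko TQFT}
Let $H_g$ be the handlebody, bounded by $\Sigma_g$ and a disc, in which the curves parallel to the $\alpha$-arcs bound meridian discs. For a ribbon category, cutting along the meridian discs identifies $\bL^{\otimes g}$ with the skein object of ribbon graphs in $H_g$ that end on the boundary disc.

\begin{theorem}[\cite{KL}; see also \cite{BD,DR}]\label{t:KL}
Let $\cD$ be a non-degenerate ribbon category. There is a braided monoidal functor $J:\Cob^\Z\to\cD$ with $J(\Sigma_g)=\bL^{\otimes g}$, such that $\kappa=J(z)$ is a non-zero scalar. It acts as follows. Given $M:\Sigma_g\to\Sigma_{g'}$, present $M\cup H_g$ by surgery on a framed link $L\subset H_{g'}$. Then $J(M)$ sends a ribbon graph $T$ to a power of $\kappa$ times $T\cup L$, where $L$ is coloured by the normalized integral of $\bL$. The result depends only on the isotopy class of $T$ in $M\cup H_g$.
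\end{theorem}

The references \cite{BD,DR} write the dual formula, with the end in place of the coend. We need three immediate consequences.
\begin{enumerate}
\item[(K1)] Stacking diagrams on $\Sigma_g\subset\partial H_g$ makes $J(\Sigma_g)$ the $\cO_\cD(\Sigma_g)$-module $S_\cD^{\otimes g}$. Indeed, in $H_1$ the $\alpha$-arcs act on the empty graph by $\varepsilon$, and the $\beta$-arcs give the identification with $\bL$.
\item[(K2)] $J(f)(T\cdot v)=f(T)\cdot J(f)(v)$ for any lift of a mapping class $f$. Indeed, $T$ can be isotoped across the mapping cylinder.
\item[(K3)] $J(\Lambda)$ and $J(\lambda)$ are non-zero multiples of $1$ and $\varepsilon$. Indeed, for these cobordisms $L$ may be taken empty.
\end{enumerate}

\subsection{Nichols algebras and Yetter--Drinfeld modules}
From now on $(\cC,V)$ is a Nichols datum. Recall that $B_n\subset V^{\otimes n}$ is the image of the braided symmetrizer. With the shuffle product and the deconcatenation coproduct, $B$ is a Hopf algebra generated by $B_1=V$. We write $\varepsilon_B$ for its counit. Its top degree $\delta$ is the object of integrals, hence is invertible \cite{BKLT}.

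Let $\cA$ be the category of right $B$-comodules in $\cC$. It contains $\cC$ as the trivial comodules. Let $\rho:X\to X\otimes V$ be the degree one part of a coaction. The part of degree $n$ is the $n$-th iterate $\rho^{(n)}$. Hence $\ker\rho\neq0$ when $X\neq0$, and simple comodules are trivial. On a tensor product,
\begin{equation}\label{e:leibniz}
\rho_{X\otimes Y}=(\id\otimes c_{V,Y})(\rho_X\otimes\id)+\id\otimes\rho_Y .
\end{equation}

We draw $\rho$ as a strand emitting a $V$-labelled \emph{leg} to its right, and legs pass over everything. By \eqref{e:leibniz}, $\rho_{X^*}$ is $-\rho_X$ rotated by $\pi$. A rotation by $2\pi$ puts on the leg a kink whose later branch is on top. Such a kink is $\theta_V^{\pm1}=\id$. Therefore the pivotal structure of $\cC$ consists of comodule maps, and $\cA$ is pivotal.

An object of $\cD$ is an object $X\in\cA$ with a half-braiding $e_{X,Y}:X\otimes Y\to Y\otimes X$, $Y\in\cA$, which equals $c_{X,Y}$ for $Y\in\cC$. Equivalently, $X$ is a Yetter--Drinfeld module \cite{Bes,LW}, with a right action $r_k:X\otimes B_k\to X$, and
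\begin{equation}\label{e:half}
e_{X,Y}=c_{X,Y}+\sum_{k\ge1}(\id\otimes r_k)(c_{X,Y}\otimes\id)(\id\otimes\rho_Y^{(k)}).
\end{equation}
The category $\cD$ is braided by $e$ and inherits the pivotal structure. By \cite[Section~6]{Shi}, it is non-degenerate and
\begin{equation}\label{e:dim}
\FPdim\cD=(\FPdim B)^2\,\FPdim\cC .
\end{equation}
The following criterion is of Kauffman--Radford type; compare \cite{KR,LW}.

\begin{lemma}\label{l:ribbon}
The pivotal category $\cD$ is ribbon if and only if \eqref{R} holds. For $Y=\one$ and $Y=V$, the identity in \eqref{R} holds for every Nichols datum.
\end{lemma}

\begin{proof}
For $Y\in\cC$, let $\Ind(Y)=Y\otimes B$ be the induced Yetter--Drinfeld module. It is free over $B$, the map $\rho$ lowers its degree by one, and $\Hom_\cD(\Ind(Y),X)=\Hom_\cC(Y,\ker\rho_X)$.

Take partial traces in \eqref{e:half}. In the left trace, the term of index $k$ begins with $\rho^{(k)}$. In the right trace, it begins with $r_k$. So the left twist of $\cD$ agrees with that of $\cC$ on $Y\otimes B_0$, and the right twists agree on $Y\otimes\delta$. Both twists of $\cD$ are $B$-linear and preserve the degree. It follows that the automorphism $u$ of $\cD$ acts on $\Ind(Y)$ as $h_Y\otimes\id_B$, where
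\[
h_Y\otimes\id_\delta=(\theta_Y\otimes\id_\delta)^{-1}\theta'_{Y\otimes\delta}.
\]
Thus \eqref{R} says that $u$ is trivial on every $\Ind(Y)$.

Every simple object of $\cD$ is a quotient of some $\Ind(Y)$, so \eqref{R} makes $u$ unipotent. The monoidal automorphisms of the identity are characters of the algebra $\bL$. These are linearly independent, so they form a finite group. Hence $u=\id$. The converse is clear.

The counit $\Ind(\one)\to\one$ is a morphism in $\cD$ that is bijective in degree zero. This gives $h_\one=\id$, and shows that $\rho$ vanishes on $V\subset\Ind(\one)$. The resulting morphism $\Ind(V)\to\Ind(\one)$ is injective on $V$, so $h_V=\id$.
\end{proof}

\section{Twisted homology and small cycles}\label{s:homology}

In this section $\Sigma=\Sigma_g$, and $W$ is a left $\cO_\cC(\Sigma)$-module in $\cC$. We attach to $W$ a local system on configuration spaces, and we describe its small cycles by $\cA$-diagrams.

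\subsection{Local systems}
Let $\Conf_n(\Sigma)$ be the space of $n$-element subsets of $\Sigma$, and $\Conf_n^-(\Sigma)$ the subspace of those that meet $\partial_-$. It suffices to define a local system on configurations $\bx$ in the interior.

Consider $\cC$-diagrams with one $V$-labelled leg ending at each point of $\bx$. We add the relation that a strand may slide across such an endpoint, passing under the leg. Let $\cN_\cC(\Sigma;\bx)$ be the resulting skein object. It is a right $\cO_\cC(\Sigma)$-module, by laying diagrams underneath.

\begin{lemma}\label{l:fibre}
Disjoint paths from $\partial_-$ to the points of $\bx$ determine an isomorphism of right modules $V^{\otimes n}\otimes\cO_\cC(\Sigma)\cong\cN_\cC(\Sigma;\bx)$.
\end{lemma}

\begin{proof}
The map lays $n$ legs along the paths, on top of a diagram. Its inverse drags the endpoints back along the paths, over all that they meet, until the legs leave through $\partial_-$. Both maps respect the relations, by naturality of $c$. The direction in which a leg reaches its endpoint does not matter, because a full turn inserts $\theta_V^{\pm1}=\id$.
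\end{proof}

Let $\mathrm{sgn}_\bx$ be the line spanned by the orderings of $\bx$, with permutations acting by their signs. Isotopies of $\bx$ make
\[
\cL(\bx)=\bigl(\cN_\cC(\Sigma;\bx)\otimes_{\cO_\cC(\Sigma)}W\bigr)\otimes\mathrm{sgn}_\bx\;\cong\;V^{\otimes n}\otimes W
\]
a local system of objects of $\cC$. Transport along the counterclockwise exchange of two neighbouring points near $\partial_-$ is $-c_{V,V}$.

As an abelian category, $\cC$ is a category of modules over an algebra, so twisted homology is defined as usual. We put
\[
\bH=\bigoplus_nH_n(\Conf_n(\Sigma),\Conf^-_n(\Sigma);\cL),\qquad
\bH^{BM}=\bigoplus_nH^{BM}_n(\Conf_n(\Sigma),\Conf^-_n(\Sigma);\cL).
\]
The relative Borel--Moore groups are the locally finite homology groups of $\Conf_n(\Sigma\setminus\partial_-)$. The \emph{small cycles} are the image $\mathring\bH(\Sigma;W)$ of $\bH\to\bH^{BM}$.

\subsection{Bases in twisted homology}
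Take $n$ disjoint arcs, each parallel to a standard arc, and put one point on each. This gives a relative cycle $I^n\to\Conf_n(\Sigma)$. With any coefficient, we call its class a \emph{cube class}. The next lemma is known for Heisenberg coefficients \cite{BPS,DM}.

\begin{lemma}\label{l:bases}
For any local system on $\Conf_n(\Sigma)$ the following hold.
\begin{enumerate}
\item The group $H^{BM}_n(\Conf_n(\Sigma),\Conf_n^-(\Sigma))$ is a direct sum of copies of the fibre, one for each way of distributing $n$ points among the standard arcs.
\item The group $H_n(\Conf_n(\Sigma),\Conf_n^-(\Sigma))$ is spanned by cube classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complement in $\Sigma$ of $\partial_-$ and the standard arcs is a half-plane $\R\times[0,\infty)$. Stratify $\Conf_n(\Sigma\setminus\partial_-)$ by the number $m$ of points in it. For $m>0$, the least height of these points splits off a factor $[0,\infty)$. The Borel--Moore homology of the stratum therefore vanishes. The closed stratum $m=0$ is a disjoint union of open $n$-cells, one for each distribution.

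(2) Let $K$ be the union of the cocores of the bands. Filter $\Conf_n(\Sigma)$ by the open sets of configurations with at most $k$ points on $K$. Replace $\Conf_n^-$ by the open set of configurations that meet a collar of $\partial_-$. By excision and the Thom isomorphism, the $k$-th step contributes shifted homology groups of the pair $(\Conf_{n-k}(\Sigma\setminus K),\Conf^-_{n-k}(\Sigma\setminus K))$.

Now $\Sigma\setminus K$ shrinks into the rectangle through embeddings. In the rectangle, a non-empty configuration can be translated downwards until it meets $\partial_-$. So only $k=n$ contributes. It gives one copy of the fibre for each component of $\Conf_n(K)$. The corresponding cube meets this component once, transversally, and misses the others.
\end{proof}

\subsection{Holonomy of comodules}
An \emph{arc diagram} is an $\cA$-diagram $T$ consisting of disjoint labelled arcs. Let $\bx$ be a configuration on these arcs, pushed slightly to their right. Let $T_\bx$ be the $\cC$-diagram in which $T$ emits, through $\rho$, one leg to each point of $\bx$.

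As $\bx$ varies in a cell of such configurations, $T_\bx$ defines a flat family of morphisms $\partial T\otimes W\to\cL(\bx)$. An ordering of $\bx$ orients the cell, by the orientations of the arcs, and also generates $\mathrm{sgn}_\bx$. The two signs cancel when the ordering is changed. Summing over all cells, we obtain the \emph{holonomy}
\[
\hol(T):\partial T\otimes W\to\bH^{BM}.
\]
The sum is finite because $B$ is.

For $X\in\cA$ and $Y\in\cC$, the braiding $c_{X,Y}$ is a comodule map. So laying $\cC$-diagrams underneath makes $\cN_\cA(\Sigma)$ a right $\cO_\cC(\Sigma)$-module. Define
\[
F(\Sigma;W)=\cN_\cA(\Sigma)\otimes_{\cO_\cC(\Sigma)}W\in\cA .
\]
The moves in the next proof are versions of Martel's rules for twisted cycles \cite{Mar,DM}.

\begin{proposition}\label{p:hol}
There is a unique morphism $\hol:F(\Sigma;W)\to\bH^{BM}$ in $\cC$ whose composite with $[T]\otimes\id_W$ is $\hol(T)$, for every arc diagram $T$.
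\end{proposition}

\begin{proof}
For the standard arcs, $\hol(T)$ is dinatural in the labels, since comodule maps commute with $\rho$. By \eqref{e:coend} we obtain a morphism on $\cN_\cA(\Sigma)\otimes W$. We must show that it gives $\hol(T)$ for every arc diagram. Isotopies change neither $[T]$ nor $\hol(T)$. Each of the following moves writes $[T]$ as $[T']$ composed with duality morphisms, and we check that $\hol$ obeys the same formula.

\emph{Cutting.} Push an interior point of an arc onto $\partial_-$. Modulo $\Conf^-$, each cell splits according to the numbers of points before and after this point. The pieces are the cells of the cut diagram, and the coefficients differ by a coevaluation.

\emph{Removing a cap.} An innermost arc parallel to $\partial_-$ can be pushed into $\partial_-$. The cells with a point on it then vanish. In the remaining cells it contributes an evaluation.

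\emph{Reversal.} Reverse an arc and dualize its label. Each point on it acquires one sign from the orientation of the cell, and one from the formula for $\rho_{X^*}$. These signs cancel.

\emph{Fusion.} Move an arc labelled $X$ onto a parallel arc labelled $Y$. For each cell, consider the product of the cell with the time interval, and delete the collisions at the final time. This manifold with boundary maps properly to $\Conf_n(\Sigma\setminus\partial_-)$, and the flat coefficient extends over it. So the cell is homologous to the sum of its shuffles on the common arc. By \eqref{e:leibniz}, the sum of all these terms is the holonomy of one arc labelled $X\otimes Y$.

Now isotope $T$ so that it crosses each band in parallel strands. Remove the caps in the rectangle, innermost first. Cut the arcs of the rectangle that join two feet of bands, outermost first. Then reverse and fuse the strands in each band, and give the label $\one$ to empty bands. This leads to the standard arcs, and proves the claim.

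Finally, let $T'$ be a standard $\cC$-diagram lying under a standard $\cA$-diagram $T$. Up to a braid at the boundary, $T\cdot T'$ is an arc diagram. The arcs of $T'$ emit no legs, so $(T\cdot T')_\bx=T_\bx\cdot T'$. Hence our morphism descends to the tensor product over $\cO_\cC(\Sigma)$.
\end{proof}

\subsection{Subspaces of small cycles}
Label every standard arc by the regular comodule $B$. Insert $\varepsilon_B:\one\to B^*$ at each terminal end, and leave the initial ends as inputs. This defines a morphism in $\cC$,
\[
\Gamma:B^{\otimes2g}\otimes W\to F(\Sigma;W).
\]

\begin{proposition}\label{p:small}
The morphism $\Gamma$ is an isomorphism, and $\hol$ maps $F(\Sigma;W)$ isomorphically onto $\mathring\bH(\Sigma;W)$.
\end{proposition}

\begin{proof}
The coaction $Y\to Y^{\mathrm{triv}}\otimes B$ is a comodule map, and $\id\otimes\varepsilon_B$ is a left inverse to it in $\cC$. By dinaturality, an arc labelled $Y$ can be replaced by parallel arcs labelled $Y^{\mathrm{triv}}$ and $B$, with $\varepsilon_B$ at the terminal end of the second. The arcs with trivial labels form a $\cC$-diagram underneath, which is absorbed by $W$. So $\Gamma$ is surjective.

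The map $(\varepsilon_B\otimes\id)\rho^{(n)}:B\to V^{\otimes n}$ is the projection to $B_n$ followed by the inclusion. Consider the cell with $n_i$ points on the $i$-th arc, and trivialize $\cL$ by paths along the arcs. There $\hol\circ\,\Gamma$ is the inclusion
\[
B_{n_1}\otimes\dots\otimes B_{n_{2g}}\otimes W\subset V^{\otimes n}\otimes W .
\]
By Lemma~\ref{l:bases}(1), $\hol\circ\,\Gamma$ is injective. Thus $\Gamma$ is bijective and $\hol$ is injective.

Let $E=\one\oplus V\subset B$. The image of a cube class in $\bH^{BM}$ is the holonomy of $n$ arcs labelled $E$, with $V$ at the initial ends and $\varepsilon_B$ at the terminal ends. Fuse the parallel arcs. Multiplication $E^{\otimes k}\to B$ is a comodule map, it respects the counits, and it maps $V^{\otimes k}$ onto $B_k$. So the cube classes span exactly the image of $\hol\circ\,\Gamma$. Now apply Lemma~\ref{l:bases}(2).
\end{proof}

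From now on we identify $F(\Sigma;W)$ with the small cycles. This gives them a new structure. Lay a $\cD$-diagram over an $\cA$-diagram, with its ends on the left, and label the crossings by $e$. This respects the relations because $e$ is natural in both variables. It commutes with the right action of $\cO_\cC(\Sigma)$ because $e=c$ on trivial comodules. Therefore \emph{the small cycles form a left $\cO_\cD(\Sigma)$-module in $\cA$.}

\section{Construction of homological TQFTs}\label{s:tqft}

We first define the operators for an arbitrary Nichols datum. We then study them in genus one, and finally prove Theorems~\ref{A} and~\ref{B}.

\subsection{State spaces and elementary cobordisms}\label{s:operators}
The coefficient modules and the state spaces are
\[
W_g=(S_\cC\otimes\delta^*)^{\otimes g},\qquad \bF(\Sigma_g)=\mathring\bH(\Sigma_g;W_g),
\]
where $\cO_\cC(\Sigma_1)$ acts on $S_\cC\otimes\delta^*$ through the first factor. In particular, $\bF(\Sigma_0)=\one$. By Lemma~\ref{l:standard}(3) and (M), the module $W_g$ is the product of $S_\cC^{\otimes g}$ with an invertible object. Hence $\cO_\cC(\Sigma_g)\cong W_g\otimes W_g^*$.

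\smallskip\noindent\textit{Monoidal structure.}
Juxtapose diagrams, let the ends of the second one pass over $W_g$, and concatenate orderings. This identifies $\cL(\bx)\otimes\cL(\bx')$ with $\cL(\bx\cup\bx')$. The cross product then gives associative maps
\[
\mu:\bF(\Sigma_g)\otimes\bF(\Sigma_{g'})\to\bF(\Sigma_{g+g'}).
\]
On arc diagrams, $\mu$ is juxtaposition. So it is a morphism of $\cO_\cD(\Sigma_{g+g'})$-modules in $\cA$. It takes $\Gamma\otimes\Gamma$ to $\Gamma$ up to a braid, so it is an isomorphism.

\smallskip\noindent\textit{Mapping classes.}
An \emph{intertwiner} for a mapping class $f$ is an automorphism $\phi$ of $W_g$ with $\phi(t\cdot w)=f(t)\cdot\phi(w)$ for $t\in\cO_\cC(\Sigma_g)$. If it exists, it is unique up to a scalar, by (M). It gives an isomorphism $\cL\cong f^*\cL$, and hence an automorphism $\bF(f)$ of the small cycles.

A diffeomorphism takes arc diagrams to arc diagrams. By Proposition~\ref{p:hol}, $\bF(f)$ is therefore $f\otimes\phi$ on $F(\Sigma_g;W_g)$. Consequently it is a morphism in $\cA$, and
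\begin{equation}\label{e:equiv}
\bF(f)(T\cdot v)=f(T)\cdot\bF(f)(v),\qquad T\in\cO_\cD(\Sigma_g).
\end{equation}

\smallskip\noindent\textit{Handles.}
Let $\bF^{\mathrm{top}}=\Gamma(\delta\otimes B_0\otimes W_1)$ be the summand of $\bF(\Sigma_1)$ with $N$ points on $\alpha$ and none on $\beta$. Let $\mathrm{pr}$ be the projection onto it. Geometrically, $\mathrm{pr}$ intersects a cycle with $N$ parallel copies of the cocore of the $\alpha$-band, which is parallel to $\beta$.

Let part of $\alpha$ run along the inner edge of its band, inside a thin collar of $\partial_+$. Choose $N$ points $\bx$ on this part. Taking the coefficient at $\bx$ identifies $\bF^{\mathrm{top}}$ with the part of $\cL(\bx)$ in which the legs issue from $\delta\subset V^{\otimes N}$. The algebra $\cO_\cC(\Sigma_1)$ acts on this object: one lays on top a $\cC$-diagram that avoids the collar.

Now slide the $N$ points together inside the collar to the right end of $\partial_-$. This commutes with the action just described, and it identifies $\bF^{\mathrm{top}}$ with $\delta\otimes W_1$, where diagrams reach $W_1$ by passing under $\delta$. The braiding $c_{\delta,W_1}$ takes this module to $W_1\otimes\delta\cong S_\cC$. We have obtained an isomorphism of $\cO_\cC(\Sigma_1)$-modules
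\[
j:S_\cC\to\bF^{\mathrm{top}} .
\]
It is unique up to a scalar, and we fix one. Define
\[
\bF(\Lambda)=j(1),\qquad \bF(\lambda)=\varepsilon\circ j^{-1}\circ\mathrm{pr}.
\]
Through $\mu$, put $\bF(\Lambda_g)=\id\otimes\bF(\Lambda)$ and $\bF(\lambda_g)=\id\otimes\bF(\lambda)$.

\smallskip\noindent\textit{Normalization.}
Suppose that \eqref{R} holds. We will see that $\tau_g$ has exactly one intertwiner for which
\begin{equation}\label{e:norm}
\bF(\tau_g)\circ\bF(\Lambda_g)=\bF(\Lambda_g).
\end{equation}
We let $f\tau_gf^{-1}$ act by $\bF(f)\bF(\tau_g)\bF(f)^{-1}$, which does not depend on the intertwiner chosen for $f$. Finally, $z$ acts by the scalar $\kappa$ of Theorem~\ref{t:KL}. These are the values on the generators \eqref{e:gens} that are meant in Theorem~\ref{A}.

\subsection{Genus one}
The next proposition does not assume \eqref{R}.

\begin{proposition}\label{p:one}
There is an isomorphism $\Psi:S_\cD\to\bF(\Sigma_1)$ of $\cO_\cD(\Sigma_1)$-modules in $\cA$ such that $\Psi(1)=\bF(\Lambda)$ and $\bF(\lambda)\circ\Psi=\varepsilon$.
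\end{proposition}

\begin{proof}
Write $F=\bF(\Sigma_1)$, $\Phi=\bF(\Lambda)$ and $S=S_\cD$. At this stage, $\Phi:\one\to F$ is only known to be a morphism in $\cC$. For $X\in\cD$, let $a_X,b_X:X^*\otimes X\otimes F\to F$ be the actions of the arcs $\alpha,\beta$ labelled by $X$. Put
\[
\hat a_X=a_X(\id\otimes e_{X,F}^{-1}),\qquad \hat b_X=b_X(\id\otimes e_{X,F}^{-1}).
\]
These morphisms $X^*\otimes F\otimes X\to F$ add an arc whose two ends enclose all the other ends. We use the same notation for any module.

\emph{Step 1.} We claim that
\begin{equation}\label{e:inv}
\hat a_X(\id\otimes\Phi\otimes\id)=\Phi\circ\ev_X,\qquad
\bF(\lambda)\circ\hat b_X(\id\otimes\Phi\otimes\id)=\ev_X .
\end{equation}
The class $\Phi$ is the arc $\alpha$ labelled by $B$, with its input in $\delta\otimes W_1$ and with $\varepsilon_B$ at its terminal end. Every non-zero term of its holonomy has exactly $N$ points.

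The operator $\hat a_X$ adds a parallel arc on the outer side, with no crossings. After fusion, the result lies in $\Gamma(B\otimes B_0\otimes W_1)$. The term with $k$ points on the new arc has degree $N+k$, so it vanishes for $k>0$. In the term $k=0$, the coefficient is that of $\Phi$ with the $\cC$-diagram $a(X)$ laid on top. Here the ends of $X$ may be moved to the left of $\Phi$, by naturality of $c$. Since $j$ is a module map, this term is $j(a(X)\cdot1)=\Phi\circ\ev_X$.

The arc added by $\hat b_X$ crosses $\alpha$ once, near the terminal end of $\alpha$. Push this crossing out through $\partial_-$. We get the standard diagram with labels $B$ and $X$, composed with $e_{X^*,B^*}$. The term of index $k$ in \eqref{e:half} replaces $\varepsilon_B$ by a functional supported on $B_k$, so it leaves $N-k$ points on $\alpha$. Therefore $\mathrm{pr}$ retains only the term $c_{X^*,B^*}$, with no points on $\beta$. As before, this term is $j(b(X)\cdot1)$, and $\varepsilon\circ j^{-1}$ sends it to $\ev_X$.

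\emph{Step 2.} By Proposition~\ref{p:small} and \eqref{e:dim}, $\FPdim F=\FPdim\cD=\FPdim S$. By Lemma~\ref{l:standard}(3) and (M), we may write $F=S\otimes Y$ with $Y\in\cA$ invertible. Being simple, $Y$ is a trivial comodule, so $e_{X,Y}=c_{X,Y}$.

Consider the morphisms of $\cD$
\[
d_X=\varepsilon\circ\hat a_X-\ev_X\circ(\id\otimes\varepsilon\otimes\id):X^*\otimes S\otimes X\to\one .
\]
Let $K\subset S$ be the intersection of the kernels of their transposes $S\to X\otimes X^*$. It is a subobject in $\cD$, and the forgetful functor preserves this intersection.

Apply $\varepsilon\otimes\id_Y$ to the first identity in \eqref{e:inv}. It becomes
\[
(d_X\otimes\id_Y)(\id\otimes\id\otimes c_{X,Y}^{-1})(\id\otimes\Phi\otimes\id)=0 .
\]
Hence $\Phi$ factors through $K\otimes Y$.

On the other hand, compose $d_X$ on $K$ with $\id\otimes e_{X,K}$. By naturality of $e$ and Lemma~\ref{l:standard}(1), we find that $\omega(x,k)=\varepsilon(x)\varepsilon(k)=\omega(x,\varepsilon(k)1)$ for $x\in\bL$ and $k\in K$. As $\omega$ is non-degenerate, $K$ is contained in the image of $1:\one\to S$.

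Thus $\Phi=1\otimes y$ for a non-zero morphism $y:\one\to Y$. This is an isomorphism of trivial comodules. We put $\Psi=\id_S\otimes y$.

\emph{Step 3.} We now know that $\Phi=\Psi(1)$ is a morphism in $\cA$. By naturality of $e$, the second identity in \eqref{e:inv} then reads $\bF(\lambda)(b(x)\cdot\Phi)=\varepsilon(x)$. By Lemma~\ref{l:standard}(1), this says that $\bF(\lambda)\circ\Psi=\varepsilon$.
\end{proof}

\begin{remark}
In particular, $\rho\circ\Phi=0$. The two terms of \eqref{e:leibniz} for $B^*\otimes B$ are the two faces of the cell $\Conf_N(\alpha)$, on which the first or the last point reaches $\partial_-$. They cancel, so $\Phi$ closes up to a twisted fundamental class of $\Conf_N(\nu)$. This is the form in which the $1$-handle appears in \cite{And}, with $N=p-1$.
\end{remark}

\subsection{Functoriality}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{l:ribbon}, $\cD$ is ribbon, so $J$ is defined. By (K3), we can rescale $\Psi$ so that $\Psi\circ J(\Lambda)=\bF(\Lambda)$. Both $J(\lambda)$ and $\bF(\lambda)\circ\Psi$ are multiples of $\varepsilon$ and send $J(\Lambda)$ to $1$. Hence they are equal.

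Let $\Psi_g:J(\Sigma_g)\to\bF(\Sigma_g)$ be $\Psi^{\otimes g}$ followed by the iterated map $\mu$. By (K1), it is an isomorphism of $\cO_\cD(\Sigma_g)$-modules in $\cA$. These isomorphisms are monoidal by construction. So they match the operators of $\Lambda_g$ and $\lambda_g$, and also those of $z$.

Let $f$ be a mapping class of $\Sigma_g$. For a module $P$ over a skein algebra, write $f^*P$ for $P$ with the action twisted by $f$. By (M), $f^*W_g\cong W_g\otimes Y$ for an invertible $Y\in\cC$. The action of $f$ on $\cA$-diagrams and (K2) give isomorphisms of $\cO_\cD(\Sigma_g)$-modules
\[
J(\Sigma_g)\otimes Y\cong F(\Sigma_g;f^*W_g)\cong f^*F(\Sigma_g;W_g)\cong f^*J(\Sigma_g)\cong J(\Sigma_g).
\]
By Lemma~\ref{l:standard}(3) and (M), applied in $\cA$, we get $Y\cong\one$. So $f$ has an intertwiner.

By \eqref{e:equiv} and (K2), both $\bF(f)$ and $\Psi_gJ(f)\Psi_g^{-1}$ are module isomorphisms $\bF(\Sigma_g)\to f^*\bF(\Sigma_g)$. By (M), they differ by a scalar.

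It remains to compare the normalizations. By \eqref{e:lifts}, $J(\tau_g)J(\Lambda_g)=J(\Lambda_g)\ne0$. Hence exactly one intertwiner for $\tau_g$ satisfies \eqref{e:norm}, and for it $\bF(\tau_g)=\Psi_gJ(\tau_g)\Psi_g^{-1}$. The same equality follows for each conjugate $f\tau_gf^{-1}$, since the scalar attached to $f$ cancels.

Thus the homological operators agree with $\Psi J\Psi^{-1}$ on all the generators \eqref{e:gens}. They therefore extend uniquely to a monoidal functor, and the $\Psi_g$ form a monoidal natural isomorphism.
\end{proof}

\subsection{Necessity of the ribbon condition}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $f$ be a mapping class of $\Sigma_1$ that acts by $-1$ on first homology. It preserves the belt circle $\nu$ up to isotopy, and reverses its orientation. So $f\circ\Lambda=\Lambda$ in $\Cob$. Suppose that $f$ has an intertwiner, and that $\bF(f)\bF(\Lambda)$ is a non-zero multiple of $\bF(\Lambda)$. We show that \eqref{R} holds.

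Use Proposition~\ref{p:one} to work in $S_\cD$. The arc $\alpha$ labelled by $X\in\cD$ acts on $1$ by $\ev_X$. By \eqref{e:equiv}, the same is true of the arc $f(\alpha)$.

We compute the action of $f(\alpha)$ a second time, by Lemma~\ref{l:standard}(2). The immersion of that lemma lifts to an embedding of $\Sigma_1$ in the thickened annulus. The circle $\nu$ bounds a disc lying below the embedded surface. Hence so does the closure of $f(\alpha)$, which is isotopic to $\nu$ in $\Sigma_1$. It follows that the immersed arc $f(\alpha)$ is a diagram of the trivial cap. Its writhe is zero, because the blackboard framing is the framing given by the surface.

The closures of $\alpha$ and $f(\alpha)$ are isotopic in $\Sigma_1$ with opposite orientations. So their rotation numbers in the plane are $+1$ and $-1$. Now reduce the diagram to a cap by Reidemeister moves. Only the first move changes its value, by a kink. The value is therefore $\ev_X\circ(\id\otimes\theta_X^{m}\theta_X'^{\,m'})$. Counting the writhe gives $m+m'=0$, and counting the rotation gives $m-m'=-2$.

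We conclude that $\ev_X\circ(\id\otimes u_X)=\ev_X$ for all $X\in\cD$. So $u=\id$, and Lemma~\ref{l:ribbon} gives \eqref{R}.
\end{proof}

\section{Schr\"odinger local systems in arbitrary rank}\label{s:examples}

We now take $\cC$ to be pointed and prove Theorem~\ref{C}. We end with a non-abelian example.

\subsection{Pointed Nichols data}
Let $G$ be a finite abelian group with a quadratic form $Q:G\to\C^\times$. Put $\langle x,y\rangle=Q(x+y)/Q(x)Q(y)$. There is a braided category $\cC(G,Q)$ of $G$-graded vector spaces in which the line of degree $x$ has self-braiding $Q(x)$ \cite[Section~8.4]{EGNO}. It is non-degenerate when $\langle-,-\rangle$ is. Any $(G,Q)$ embeds in its non-degenerate \emph{double}, which is $G\times\widehat G$ with the form $(x,\xi)\mapsto Q(x)\xi(x)$.

A pivotal structure on $\cC(G,Q)$ is a character $\chi$ of $G$, and then $\theta=Q\chi$ and $\theta'=Q\chi^{-1}$. Suppose that $Q$ is non-degenerate, and write $\chi=\langle-,\eta\rangle$. Let $V$ be a sum of lines $V_i$ of degrees $x_i$, and let $\delta$ also denote the degree of $B_N$. Substitution shows that $\theta_V=\id$ and \eqref{R} both hold if
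\begin{equation}\label{e:pointed}
\langle x_i,\eta\rangle=Q(x_i)^{-1}\ \text{ for all }i,\qquad 2\eta=\delta .
\end{equation}

The fibre $V^{\otimes n}\otimes W_g$ splits according to the colours $i$ of the points. So $\bF(\Sigma_g)$ consists of the small cycles of coloured configuration spaces, with coefficients in local systems of rank $|G|^g$. Its dimension is $|G|^g(\dim B)^{2g}$.

\begin{proof}[Proof of Theorem~\ref{C}]
Give $\Z^r$, with basis $x_1,\dots,x_r$, the form $Q(\sum k_ix_i)=\prod q_{ij}^{k_ik_j}$. A homomorphism $\Z^r\to G$ that preserves the quadratic forms lifts to a braided tensor functor. This functor preserves symmetrizers, so it takes the Nichols algebra of $(q_{ij})$ to that of $V$. Let $\delta=\sum n_ix_i\in\Z^r$ be the top degree.

First take for $G$ the double of $(\Z/m)^r$, where $q_{ij}^m=1$ for all $i,j$. Choose a character with $\chi(x_i)=q_{ii}^{-1}$. This is a Nichols datum. The last assertion of Lemma~\ref{l:ribbon} gives two identities between the $q_{ij}$:
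\begin{equation}\label{e:ids}
Q(\delta)=\prod_iq_{ii}^{-n_i},\qquad\langle x_i,\delta\rangle=q_{ii}^{-2}.
\end{equation}

Now extend $Q$ to $\Z^r\oplus\Z\eta$. Set $\langle x_i,\eta\rangle=q_{ii}^{-1}$, and let $Q(\eta)$ be a fourth root of $Q(\delta)$. By \eqref{e:ids}, $\langle\delta,\eta\rangle=Q(\delta)$. For $y=2\eta-\delta$ we obtain
\[
\langle y,x_i\rangle=1,\qquad
\langle y,\eta\rangle=\frac{Q(\eta)^4}{\langle\delta,\eta\rangle}=1,\qquad
Q(y)=\frac{Q(\eta)^4Q(\delta)}{\langle\delta,\eta\rangle^{2}}=1 .
\]
So $Q$ descends to the quotient by $y$ and by all multiples of a sufficiently divisible integer. This quotient is finite, and its double satisfies \eqref{e:pointed}. Theorem~\ref{A} then gives the TQFT.

(1) Take $G=\Z/2p$, $Q(k)=e^{\pi ik^2/2p}$ and $x_1=2$. The form is non-degenerate and $Q(x_1)=e^{2\pi i/p}$. Hence $N=p-1$ and $\delta=2(p-1)$. The element $\eta=p-1$ satisfies \eqref{e:pointed}.

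(2) Let $\ell$ be the order of $q$. Let $G$ be the root lattice modulo $\ell$, with $Q(x)=q^{(x,x)}$, and let the $x_i$ be the simple roots. By the assumption on $\ell$, the form is non-degenerate. Since $|G|$ is odd, $\eta=\delta/2$ exists. All values of $Q$ have odd order, so \eqref{e:ids} implies \eqref{e:pointed}. Here $B$ is the nilpotent part of $\mathfrak u_q\mathfrak g$, and $\cD$ is the category of $\mathfrak u_q\mathfrak g$-modules \cite{LW,Shi}. Its ribbon structure is unique, because the group-like elements have odd order.

For $\mathfrak{sl}_2$ and $q=\zeta=e^{2\pi i/p}$, we have $G=\Z/p$ and $Q(k)=\zeta^{2k^2}$. Transport along an exchange is the scalar $-\zeta^2$. In the convention of \cite{And}, where loops act by inverse transport, the central generator thus acts by $-\zeta^{-2}$. All structure constants of $\cC$ are $p$-th roots of unity and $p$ is odd, so the $p$-th power of the loop along any standard arc acts trivially. The monodromy therefore factors through the finite Heisenberg group. It has dimension $p^g$, so it is the Schr\"odinger representation, by the Stone--von Neumann theorem \cite[Section~6.1]{And}.
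\end{proof}

The state spaces in (1) have dimension $(2p^3)^g$. For the corresponding quasi-Hopf form of restricted quantum $\mathfrak{sl}_2$, see \cite{CGR}. With these coefficients, even $p$ requires no spin structure, and $p=2$ has no sign ambiguity.

\subsection{A non-abelian example}
Let $\cC$ be the category of Yetter--Drinfeld modules over the symmetric group $\mathfrak S_n$, for $n=3,4,5$. Let $V$ be the Fomin--Kirillov module, supported on the transpositions. Its Nichols algebra is finite-dimensional \cite{HS}.

The usual twist of $V$ is $-1$. Multiply the pivotal structure by the sign of the $\mathfrak S_n$-degree. Then $\theta=\theta'$ and $\theta_V=\id$. By Lemma~\ref{l:ribbon}, $\delta$ has trivial double braiding with $V$. The only invertible objects are $\one$ and the sign character, and the latter has double braiding $-1$ with $V$. So $\delta\cong\one$ and \eqref{R} holds. Theorem~\ref{A} gives a homological TQFT for each of these three algebras.

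\section{Discussion}

We close by indicating what is not proved here.
\begin{enumerate}
\item We work over $\C$ with a non-degenerate category $\cC$. Our results therefore do not contain Andreev's axiomatic theorem over general rings, nor his Frohman--Nicas--Donaldson example, whose coefficient category is symmetric. The basis of Proposition~\ref{p:small} suggests that integral forms exist.
\item The operators are defined by homology and by the coefficient category, apart from the constant $\kappa$. The relations between them, however, are deduced from Theorem~\ref{t:KL}. A direct verification would give a new construction of the Kerler--Lyubashenko TQFT for these categories.
\item The algebra $B$ is assumed finite, because a $1$-handle inserts its top degree. Generic quantum parameters need a different target category, such as the category of spans proposed in \cite{And}.
\end{enumerate}

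\end{document}
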